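\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Price Dispersion in Finitely Many Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mixed-strategy pricing in oligopolies whose consumers consider arbitrary sets of firms. Every equilibrium can be replaced by one with the same profits in which price distributions are piecewise algebraic, so that each firm randomizes over finitely many intervals. An exact equilibrium can therefore be computed in finite time. This was previously known for markets in which no consumer compares more than two firms. Our theorem also covers Bertrand--Edgeworth oligopoly with efficient rationing and all-pay contests with heterogeneous prizes. It rests on an adding-up property of sales: without that property, there is a four-player contest whose unique equilibrium has infinitely many gaps.
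\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C62; C72; D43; L13

\section{Introduction}

A driver who needs fuel compares the stations along her commute. Her neighbor, who works across town, compares a different but overlapping set. Each station posts one price to all drivers, and so must weigh those who have few alternatives against those who have many. In markets like this, firms typically randomize their prices in equilibrium.

When firms are asymmetric, the randomization can be intricate. A firm may fight one group of rivals at low prices, skip a range of prices, and return to fight another group at high prices. The usual way to solve such a model is to guess which firms are active over which ranges, solve their indifference conditions range by range, and verify the guess. This presumes that finitely many ranges suffice. Existence theorems give no such assurance: for all they say, firms could drop in and out infinitely often in every equilibrium.

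\bigskip

\noindent\textbf{Pairwise competition (the known case):} \citet{bln} model a market as a hypergraph whose vertices are firms and whose edges are groups of consumers. Concentrating on graphs, where no consumer compares more than two firms, they ask whether an equilibrium can always be written down with finitely many price intervals. \citet{hs} recently showed that it can, and that \(2^n\) intervals suffice for \(n\) firms. On a graph, each firm's demand is linear in its rivals' distribution functions, and the equilibrium they obtain is piecewise affine in the reciprocal of the price.

Once some consumer compares three firms, demand involves products of distribution functions and this linear structure is lost. This is the general consideration-set model of \citet{av}, who solve it for three firms and for several special patterns. To our knowledge, it has been open whether the general model always has an equilibrium with a finite description, and whether any algorithm can find an exact equilibrium.

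\bigskip

\noindent\textbf{Arbitrary competition (our setting):} We answer both questions affirmatively, for any number of firms and any pattern of consideration. In every equilibrium, the distribution of the prices that consumers pay is piecewise algebraic. Moreover, there is an equilibrium with the same profits and the same distribution of prices paid in which each firm's own strategy is piecewise algebraic. Guessing and verifying thus misses no equilibrium outcome. Our main theorem is more general: it allows unequal costs and group-specific demand curves, and it applies to capacity-constrained pricing and to multi-prize contests.

What these games share is that a firm's sales equal its marginal contribution to the total sales of the firms priced weakly below it. Because of this, all of the incentive constraints are partial derivatives of a single function. We evaluate that function along the equilibrium and show that the result can cross an algebraic curve locally in only one direction. We then show that it must itself be algebraic, which rules out endless entry and exit. Algebraic payoffs alone would not be enough. We give a contest with linear costs and integer prizes in which the active players rotate infinitely often.

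\subsection{Related Literature}

The consideration-set model contains those of \citet{varian}, \citet{bj} (with consumers' samples held fixed), and \citet{mcafee}. \citet{aw} use it to study pass-through, and they verify existence from \citet{dm}.

The closest paper is \citet{hs}. For graphs, they show that every equilibrium profit vector is attained with at most \(2^n\) intervals and that the profit vector determines the profit-weighted sum of the price distributions. They also derive a doubly exponential exact algorithm and prove that approximation is PPAD-complete. The same weighted sum appears in Corollary \ref{cor:av}, and Corollary \ref{cor:compute} follows their route from a finite description to a system of polynomial conditions. Our theorem covers a much larger class of games, but it does not reproduce their quantitative bounds.

In Bertrand--Edgeworth markets, \citet{hirata} and \citet{ds10} study triopoly, where supports can already be disconnected. \citet{ds23} give partial results for more firms. In all-pay contests, \citet{siegel} constructs equilibria with identical prizes, while \citet{bl} and \citet{xiao} do so for particular sequences of unequal prizes. Those papers give explicit solutions. We show that solutions of finite form are available whatever the capacities or prizes.

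Semialgebraic geometry has long been used to study games with finitely many actions \citep{bk,bz}. Here the unknowns are distribution functions, so the equilibrium conditions do not describe a finite-dimensional set to begin with. Our use of curve selection follows the tradition of \citet{milnor} and of work on gradient trajectories \citep{kmp}. The function we study is built from the multilinear extension of \citet{owen} and plays the role of a potential \citep{ms}. Our counterexample is in the spirit of the spiraling reflection paths of \citet{bek}.

\section{Model}

There are \(n\) firms. Each firm \(i\) simultaneously chooses a price from a compact interval \(A_i\subseteq[\underline p,\overline p]\). Suppose firm \(i\) charges \(p\), the firms in \(S\) charge strictly less, and the firms in \(T\ni i\) charge exactly \(p\). Then firm \(i\) sells \(q_i(S,T,p)\) and earns
\[m_i(p)\,q_i(S,T,p)-k_i(p),\]
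where \(m_i\) is its margin and \(k_i\) is a sunk cost.

A set is \emph{semialgebraic} if it is a finite Boolean combination of polynomial inequalities, and a function is semialgebraic if its graph is. Piecewise polynomials and rational powers qualify. A semialgebraic distribution function is piecewise algebraic: it has finitely many atoms, and its support is a finite union of intervals and points.

\begin{assumption}\label{tame}
The functions \(m_i\), \(k_i\), and \(q_i(S,T,\cdot)\) are bounded and semialgebraic on \([\underline p,\overline p]\), and \(m_i>0\) at all but finitely many points of \(A_i\).
\end{assumption}

\begin{assumption}[Adding up]\label{adding}
There is a function \(f\), with \(f(\emptyset,p)=0\), such that for all prices \(p\) and all disjoint sets of firms \(S\) and \(T\),
\[\sum_{i\in T}q_i(S,T,p)=f(S\cup T,p)-f(S,p).\]
\end{assumption}

One can think of \(f(S,p)\) as what the firms in \(S\) would sell at price \(p\) if they were alone in the market. An untied firm sells its marginal contribution, and tied firms share their joint contribution in some way. Three standard models fit.

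\begin{enumerate}
\item \textbf{Consideration sets.} Firm \(i\) has unit cost \(c_i\), so \(A_i=[c_i,1]\), \(m_i(p)=p-c_i\), and \(k_i=0\). For each set \(C\) of firms, a group of consumers with bounded semialgebraic demand \(Q_C(p)\) buys from the cheapest firm in \(C\), splitting evenly in a tie. Here \(f(S,p)=\sum_{C\cap S\neq\emptyset}Q_C(p)\). We call the case of zero costs and constant \(Q_C\) the \textbf{benchmark market}. It is the model of \citet{av} and the hypergraph model of \citet{bln}.
\item \textbf{Capacity constraints.} Margins are as above, firm \(i\) has capacity \(\kappa_i\), and market demand \(Q(p)\) is bounded and semialgebraic. Rationing is efficient, and tied firms share in proportion to capacity. Here \(f(S,p)=\min\{Q(p),\sum_{i\in S}\kappa_i\}\).
\item \textbf{All-pay contests.} Player \(i\) chooses a score \(-p\) at semialgebraic cost \(k_i(p)\). The \(j\)th highest score wins prize \(v_j\), which is worth \(m_iv_j\) to player \(i\), and ties are broken at random. Here \(f(S,p)=v_1+\dots+v_{|S|}\).
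\end{enumerate}

A mixed strategy is a right-continuous distribution function \(F_i\) supported in \(A_i\). Write \(F=(F_1,\dots,F_n)\), and let \(\Pi_i(p)\) be firm \(i\)'s expected profit from price \(p\). The profile \(F\) is an equilibrium with profits \(u=(u_1,\dots,u_n)\) if, for each \(i\), we have \(\Pi_i\le u_i\) on \(A_i\) with equality \(F_i\)-almost surely. We maintain both assumptions until \S\ref{sec:ring}.

\subsection{Collecting the Incentive Constraints}

Fix an equilibrium \(F\) with profits \(u\). For \(x\in\R^n\), let
\[P(x,p)\equiv\sum_{S}f(S,p)\prod_{j\in S}x_j\prod_{j\notin S}(1-x_j).\]
If no rival has an atom at \(p\), firm \(i\)'s expected sales at \(p\) are \(\partial_{x_i}P(F(p),p)\).

Choose a finite set \(E\) that contains \(\underline p\), \(\overline p\), and the endpoints of every \(A_i\), and off which all of the primitives are \(C^1\) and each \(m_i\) is positive on \(A_i\). For \(p\in A_i\setminus E\), let \(b_i(p)\equiv(u_i+k_i(p))/m_i(p)\). This is the quantity firm \(i\) must sell at price \(p\) to earn \(u_i\). For \(p\notin A_i\), let \(b_i(p)\) be a constant larger than \(2\sup|f|\). For \(p\notin E\), define
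\[W(x,p)\equiv\sum_i b_i(p)x_i-P(x,p),\qquad z_i\equiv\partial_{x_i}W,\qquad V(p)\equiv W(F(p),p).\]
The function \(W\) is semialgebraic and \(C^1\). We call \(z_i\) firm \(i\)'s \emph{slack}. It is strictly positive when \(p\notin A_i\) and \(x\in[0,1]^n\). When \(p\in A_i\setminus E\) is not an atom of any rival,
\begin{equation}\label{slack}
\Pi_i(p)=u_i-m_i(p)\,z_i(F(p),p).
\end{equation}

A firm puts mass only where its slack vanishes, so \(V\) obeys an envelope formula.

\begin{lemma}\label{envelope}
On every open interval in \([\underline p,\overline p]\setminus E\), we have \(z_i(F(p),p)\ge0\) for all \(i\) and \(p\). Moreover, \(V\) is locally Lipschitz there, and \(V'(p)=\partial_pW(F(p),p)\) for almost every \(p\).
\end{lemma}

\begin{proof}
By \eqref{slack}, the inequality holds at every price that is nobody's atom. Right-continuity extends it to all prices.

By the chain rule for functions of bounded variation, \(dV\) is the sum of \(\partial_pW\,dp\), the terms \(z_i\,dF_i^c\), and the jumps of \(V\), where \(F_i^c\) is the continuous part of \(F_i\). The terms \(z_i\,dF_i^c\) vanish by \eqref{slack}.

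For the jumps, fix \(p\), and let \(S\) and \(T\) be the random sets of firms pricing below \(p\) and at \(p\). Write \(\Delta F_i\) for firm \(i\)'s mass at \(p\). By Assumption \ref{adding},
\[P(F(p),p)-P(F(p-),p)=\mathbb E\big[f(S\cup T,p)-f(S,p)\big]=\sum_{i:\,\Delta F_i>0}\Delta F_i\;\mathbb E[q_i\mid p_i=p].\]
A firm with an atom at \(p\) earns \(u_i\) there, so its conditional expected sales are \(b_i(p)\). Hence \(V\) does not jump.
\end{proof}

\section{Finite Equilibria}

We cannot expect every equilibrium to have finitely many pieces. Consider a benchmark market with four firms on a ring, in which each firm has one unit of captive consumers and shares one unit with each neighbor. Firms \(1\) and \(3\) face the same demand, and their rivals care only about \(F_1+F_3\). They can divide this sum between themselves in any way, including ways that leave infinitely many gaps. Such gaps are harmless, since both firms remain indifferent throughout. We show that, apart from finitely many, all gaps are harmless in this sense.

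The main step is local. In the next lemma, \(t\) is the distance from a given price, and \(\delta_i(t)\) is the mass that firm \(i\) places within that distance on one side of it.

\begin{lemma}\label{key}
Let \(W\colon\R^n\times(0,\rho)\to\R\) be semialgebraic and \(C^1\), with \(z\equiv\nabla_\delta W\) and \(s\equiv\partial_tW\). Let \(\delta\colon(0,\rho)\to[0,\infty)^n\) satisfy \(\delta(t)\to0\) as \(t\downarrow0\) and \(z(\delta(t),t)\ge0\) for all \(t\). Suppose \(V(t)\equiv W(\delta(t),t)\) is locally Lipschitz, with \(V'(t)=s(\delta(t),t)\) almost everywhere. Then, on some interval \((0,\varepsilon)\), the function \(V\) is semialgebraic and
\[\delta_i(t)\,z_i(\delta(t),t)=0\quad\text{for all }i\text{ and almost every }t.\]
\end{lemma}

\begin{proof}
See Appendix \ref{keyproof}.
\end{proof}

In words, a firm that has put mass between the given price and a nearby one is still indifferent at the nearby one. It cannot keep leaving and returning.

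To see why, compare the equilibrium with a semialgebraic path that leaves the origin and keeps all slacks nonnegative. Such a path cannot oscillate, so its coordinates are initially nondecreasing. Along it, \(W\) therefore grows at rate \(s+z\cdot\delta'\ge s\). Along the equilibrium, \(W\) grows at rate exactly \(s\). It follows that \(V\) can cross a semialgebraic curve only from above, and so cannot oscillate around it.

The harder part is to exclude a \(V\) that avoids all semialgebraic curves, as \(t^2/\log(1/t)\) and \(t^2-e^{-1/t}\) do. Such a \(V\) would run through an open region of the plane. Within that region we construct a direction along which \(W\) would have to grow both faster than \(s\) and no faster than \(s\). Once \(V\) is known to be semialgebraic, the first comparison forces \(\delta_iz_i=0\).

Our second lemma lets us replace an irregular stretch of equilibrium with a regular one.

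\begin{lemma}\label{paths}
Let \(K\) be a semialgebraic and relatively closed subset of \((0,\infty)^m\). There is an \(\varepsilon>0\) such that every \(y\in K\cap(0,\varepsilon)^m\) is the endpoint of a continuous semialgebraic path in \(K\) that issues from the origin and along which every coordinate is strictly increasing.
\end{lemma}

\begin{proof}
See Appendix \ref{pathsproof}.
\end{proof}

Compactness turns these local statements into our main result.

\begin{theorem}\label{main}
Let \(F\) be any equilibrium.
\begin{enumerate}[noitemsep]
\item The price range can be cut at finitely many points so that, on each remaining open interval, each firm either puts no mass or earns its equilibrium profit at every price that is not an atom of a rival.
\item The function \(V\) is semialgebraic.
\item There is an equilibrium \(\hat F\), with the same profits and the same \(V\), in which every \(\hat F_i\) is semialgebraic. In particular, each firm has finitely many atoms, and its support is a finite union of intervals and points.
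\end{enumerate}
\end{theorem}

\begin{proof}
Fix a price \(p\). To its right (if \(p<\overline p\)), apply Lemma \ref{key} to
\[(\delta,t)\mapsto W(F(p)+\delta,p+t)\quad\text{and}\quad\delta(t)=F(p+t)-F(p).\]
To its left (if \(p>\underline p\)), apply it to
\[(\delta,t)\mapsto-W(F(p-)-\delta,p-t)\quad\text{and}\quad\delta(t)=F(p-)-F(p-t).\]
In both cases the gradient in \(\delta\) is the vector of slacks, and the hypotheses hold for small \(\rho\) by Lemma \ref{envelope}. Thus \(V\) is semialgebraic on each side of \(p\). Since \(\delta_i\) is monotone, for small \(t\) it is either identically zero or strictly positive. In the latter case \(z_i=0\) almost everywhere, and hence everywhere by the right-continuity of \(F\).

On either side, fix a small \(\varepsilon\) and let \(K\) be the set of \((\delta,t)\in[0,\infty)^n\times(0,\varepsilon]\) at which all slacks are nonnegative, \(\delta_iz_i=0\) for all \(i\), and \(W\) equals the value of \(V\) at the corresponding price. This set is semialgebraic and closed in \([0,\infty)^n\times(0,\infty)\), and it contains \((\delta(t),t)\) for all small \(t\). Apply Lemma \ref{paths} to each of the \(2^n\) parts of \(K\) obtained by specifying which \(\delta_i\) are positive, dropping the zero coordinates. The resulting paths can be parametrized by \(t\).

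We obtain a radius \(\varepsilon(p)>0\) with the following properties. The punctured neighborhood of \(p\) of that radius misses \(E\), and statements 1 and 2 hold on each half of it. For every price \(a\) in that punctured neighborhood, there is a continuous semialgebraic function of price that joins \(F(p)\) to \(F(a)\) if \(a>p\), and joins \(F(a)\) to \(F(p-)\) if \(a<p\). Along this function, \(W=V\), all slacks are nonnegative, and each coordinate is either constant or strictly increasing with zero slack.

There are prices \(\underline p=p_0<\dots<p_l=\overline p\) with \(p_{j+1}-p_j<\varepsilon(p_j)+\varepsilon(p_{j+1})\) for all \(j\). Indeed, the supremum of the prices that can be reached from \(\underline p\) by such a chain can itself be reached, and it can be exceeded unless it equals \(\overline p\). Choose \(a_j\in(p_j,p_{j+1})\) that lies in both neighborhoods and is nobody's atom. Cutting at the \(p_j\) and \(a_j\) proves statements 1 and 2.

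Let \(\hat F\) agree with \(F\) at the cut points and outside \([\underline p,\overline p]\), and let it follow the joining functions in between. Each \(\hat F_i\) is a semialgebraic distribution function. It is supported in \(A_i\), because slack is positive outside \(A_i\). Between cut points there are no atoms, so by \eqref{slack} firm \(i\) earns at most \(u_i\) there, and exactly \(u_i\) wherever \(\hat F_i\) increases. At each cut point, \(\hat F\) and \(F\) have the same value and the same left limit, so all payoffs and atoms there are unchanged. Hence \(\hat F\) is an equilibrium with profits \(u\).
\end{proof}

\subsection{Prices Paid}

In the benchmark market an equilibrium always exists \citep[\S3]{aw}, and \(V\) determines what consumers pay.

\begin{corollary}\label{cor:av}
Every benchmark market has an equilibrium in which each firm's support is a finite union of intervals and points. In every equilibrium, the distribution of transaction prices and the sum \(\sum_iu_iF_i\) are semialgebraic. Both are preserved by the replacement in Theorem \ref{main}, and so is consumer surplus.
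\end{corollary}

\begin{proof}
Here \(P\) does not depend on \(p\) directly, and \(P(F(p))\) is the mass of consumers who pay at most \(p\). On \((0,1)\), we have \(V(p)=u\cdot F(p)/p-P(F(p))\). By Lemma \ref{envelope}, almost everywhere,
\[u\cdot F(p)=-p^2V'(p)\qquad\text{and}\qquad P(F(p))=-pV'(p)-V(p).\]
The left-hand sides are right-continuous. They are therefore determined by \(V\), and they are semialgebraic because \(V\) is.
\end{proof}

\subsection{Exact Computation}

\begin{corollary}\label{cor:compute}
Suppose the primitives are defined by polynomials with rational coefficients and an equilibrium exists. Then there is an equilibrium whose profits are algebraic numbers and whose distribution functions are defined by polynomials with real algebraic coefficients. A single algorithm outputs such an equilibrium in finite time for every such game, and in particular for every benchmark market with rational data.
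\end{corollary}

\begin{proof}
A \emph{format} specifies, for each firm, a Boolean combination of inequalities in polynomials of given degrees in two variables, with the coefficients left unknown. There are countably many formats. For each, it is a first-order condition on the coefficients that these formulas define the graphs of distribution functions \(F_i\) supported in \(A_i\).

The payoff \(\Pi_i(p)\) is a polynomial in the primitives at \(p\) and the numbers \(F_j(p)\) and \(F_j(p-)\). The set \(\{\Pi_i<u_i\}\) is thus a finite union of points and open intervals. So \(F\) is an equilibrium with profits \(u\) if and only if, for every \(i\), \(\Pi_i\le u_i\) on \(A_i\), equality holds at the atoms of \(F_i\), and \(F_i\) is constant on every open interval on which \(\Pi_i<u_i\). These conditions are also first order, with rational parameters.

Quantifier elimination decides whether they have a solution in the coefficients and \(u\), and if so produces a real algebraic one \citep{bpr}. Try the formats in turn. By Theorem \ref{main}, one of them succeeds.
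\end{proof}

\section{Without Adding Up}\label{sec:ring}

Assumption \ref{adding} implies a form of reciprocity. The sales that firm \(i\) loses when \(j\) undercuts it equal the sales that \(j\) would lose, at the same price and facing the same other rivals, if \(i\) undercut it. We now show that Theorem \ref{main} can fail without this assumption.

Four players sit on a ring, with indices taken modulo \(4\). Each chooses an effort \(e_i\in[0,9]\) and pays \(e_i\). She collects a prize for each neighbor whose effort she exceeds, and half of that prize in a tie. The prizes are as follows.
\begin{center}
\begin{tabular}{l|cccc}
Player \(i\) & 1 & 2 & 3 & 4\\ \hline
Prize for beating \(i+1\) & 3 & 2 & 2 & 3\\
Prize for beating \(i-1\) & 4 & 6 & 6 & 4
\end{tabular}
\end{center}
With \(p_i=9-e_i\), this game fits our model and satisfies Assumption \ref{tame}. It violates Assumption \ref{adding}.

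\begin{proposition}\label{ring}
This contest has a unique equilibrium. In it, every player's support has infinitely many connected components.
\end{proposition}

\begin{proof}
See Appendix \ref{ringproof}.
\end{proof}

In the equilibrium, players \(4\) and \(1\) compete over efforts in \([0,1]\), then \(1\) and \(2\) over \([1,5/2]\), then \(2\) and \(3\) over \([5/2,13/4]\), and so on around the ring. The switches occur at the efforts \(4-3\cdot2^{-j}\) for \(j=0,1,2,\dots\), and all four players are active on \([4,7]\). Unlike those in our earlier ring example, these gaps cannot be removed. Inside each one, the absent player would earn strictly less than her equilibrium payoff.

\section{Discussion}

When sales add up and primitives are semialgebraic, every equilibrium profit vector is attained by strategies with finitely many algebraic pieces. The number of firms and the pattern of their interactions play no role. Some structure on payoffs is needed, however, as Proposition \ref{ring} shows.

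Our argument uses compactness, so it bounds neither the number of pieces nor the running time in Corollary \ref{cor:compute}. Any bound on the number of pieces must be at least exponential in \(n\), because \citet{hs} construct graphs on which a prescribed profit vector requires exponentially many intervals. We do not know whether, in the benchmark market, the number of pieces can be bounded by a function of \(n\) alone. We also leave open games in which a firm's sales depend on how far it is undercut, such as Bertrand--Edgeworth competition with proportional rationing.

\begin{thebibliography}{99}
\bibitem[Albrecht and Whitmeyer(2026)]{aw} Albrecht, B. C. and M. Whitmeyer (2026). Pass-through with price dispersion. arXiv:2601.17964.
\bibitem[Armstrong and Vickers(2022)]{av} Armstrong, M. and J. Vickers (2022). Patterns of competitive interaction. \emph{Econometrica} 90, 153--191.
\bibitem[Babaioff et al.(2013)]{bln} Babaioff, M., B. Lucier, and N. Nisan (2013). Bertrand networks. \emph{ACM Conference on Electronic Commerce}. arXiv:1304.6806.
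\bibitem[Basu et al.(2006)]{bpr} Basu, S., R. Pollack, and M.-F. Roy (2006). \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer.
\bibitem[Bernard and El Kharroubi(1991)]{bek} Bernard, A. and A. El Kharroubi (1991). R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de \(\R^n\). \emph{Stochastics and Stochastics Reports} 34, 149--167.
\bibitem[Bewley and Kohlberg(1976)]{bk} Bewley, T. and E. Kohlberg (1976). The asymptotic theory of stochastic games. \emph{Mathematics of Operations Research} 1, 197--208.
\bibitem[Blume and Zame(1994)]{bz} Blume, L. and W. Zame (1994). The algebraic geometry of perfect and sequential equilibrium. \emph{Econometrica} 62, 783--794.
\bibitem[Bochnak et al.(1998)]{bcr} Bochnak, J., M. Coste, and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.
\bibitem[Bulow and Levin(2006)]{bl} Bulow, J. and J. Levin (2006). Matching and price competition. \emph{American Economic Review} 96, 652--668.
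\bibitem[Burdett and Judd(1983)]{bj} Burdett, K. and K. Judd (1983). Equilibrium price dispersion. \emph{Econometrica} 51, 955--969.
\bibitem[Dasgupta and Maskin(1986)]{dm} Dasgupta, P. and E. Maskin (1986). The existence of equilibrium in discontinuous economic games, I: Theory. \emph{Review of Economic Studies} 53, 1--26.
\bibitem[De Francesco and Salvadori(2010)]{ds10} De Francesco, M. A. and N. Salvadori (2010). Bertrand--Edgeworth games under oligopoly with a complete characterization for the triopoly. MPRA Paper 24087.
\bibitem[De Francesco and Salvadori(2023)]{ds23} De Francesco, M. A. and N. Salvadori (2023). Bertrand--Edgeworth game under oligopoly: General results and comparisons with duopoly. MPRA Paper 118237.
\bibitem[Hajiaghayi and Shin(2026)]{hs} Hajiaghayi, M. and S. Shin (2026). Settling the time and structural complexity of Bertrand networks. arXiv:2611.22216.
\bibitem[Hirata(2009)]{hirata} Hirata, D. (2009). Asymmetric Bertrand--Edgeworth oligopoly and mergers. \emph{B.E. Journal of Theoretical Economics} 9(1).
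\bibitem[Kurdyka et al.(2000)]{kmp} Kurdyka, K., T. Mostowski, and A. Parusi\'nski (2000). Proof of the gradient conjecture of R. Thom. \emph{Annals of Mathematics} 152, 763--792.
\bibitem[McAfee(1994)]{mcafee} McAfee, R. P. (1994). Endogenous availability, cartels, and merger in an equilibrium price dispersion. \emph{Journal of Economic Theory} 62, 24--47.
\bibitem[Milnor(1968)]{milnor} Milnor, J. (1968). \emph{Singular Points of Complex Hypersurfaces}. Princeton University Press.
\bibitem[Monderer and Shapley(1996)]{ms} Monderer, D. and L. Shapley (1996). Potential games. \emph{Games and Economic Behavior} 14, 124--143.
\bibitem[Owen(1972)]{owen} Owen, G. (1972). Multilinear extensions of games. \emph{Management Science} 18(5), 64--79.
\bibitem[Siegel(2010)]{siegel} Siegel, R. (2010). Asymmetric contests with conditional investments. \emph{American Economic Review} 100, 2230--2260.
\bibitem[van den Dries(1998)]{vdd} van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.
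\bibitem[Varian(1980)]{varian} Varian, H. (1980). A model of sales. \emph{American Economic Review} 70, 651--659.
\bibitem[Xiao(2016)]{xiao} Xiao, J. (2016). Asymmetric all-pay contests with heterogeneous prizes. \emph{Journal of Economic Theory} 163, 178--221.
\end{thebibliography}

\appendix

\section{Omitted Proofs}

We use four standard facts \citep{bcr,vdd}.

\begin{enumerate}[label=(F\arabic*)]
\item Sets and functions defined by first-order formulas from semialgebraic ones are semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic selection.
\item A semialgebraic function \(h\) of one variable is analytic off a finite set and grows at most polynomially at infinity. To the right of \(0\), either it vanishes identically or \(h(t)\sim ct^a\) with \(c\ne0\) and \(th'(t)/h(t)\to a\). In particular, if \(h>0\) and \(h(t)\to0\), then \(a>0\) and \(h'>0\) for small \(t\).
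\item (Cell decomposition.) Given finitely many semialgebraic sets and functions on \(\R^m\), there is a finite cylindrical decomposition of \(\R^m\) into \(C^2\) semialgebraic cells such that each set is a union of cells and each function is \(C^2\) on each cell in its domain. For a nonempty semialgebraic set \(Z\), the set \(\operatorname{cl}Z\setminus Z\) has smaller dimension than \(Z\).
\item (Curve selection.) Let \(Z\subseteq(0,\infty)\times\R^m\) and \(g\colon Z\to\R^l\) be semialgebraic. If \((t,g(t,x))\) comes arbitrarily close to \(0\) on \(Z\), there is a semialgebraic map \(x(t)\) on some \((0,\varepsilon)\) with \((t,x(t))\in Z\) and \(g(t,x(t))\to0\) as \(t\downarrow0\).
\end{enumerate}

\subsection{Lemma \ref{key} Proof}\label{keyproof}

\begin{proof}
Throughout, ``eventually'' means for all sufficiently small \(t>0\). Let
\[\Omega\equiv\{(\delta,t)\in[0,\infty)^n\times(0,\rho):z(\delta,t)\ge0\}.\]
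An \emph{arc} is a semialgebraic map \(\hat\delta(t)\), defined for small \(t>0\), with \((\hat\delta(t),t)\in\Omega\) and \(\hat\delta(t)\to0\). By (F2), each coordinate of an arc is eventually zero or eventually has a positive derivative. Hence, along any arc, eventually
\begin{equation}\label{arc}
\frac{d}{dt}W(\hat\delta(t),t)=s+z\cdot\hat\delta'\ \ge\ s,\quad\text{with strict inequality if }z\cdot\hat\delta>0.
\end{equation}

\begin{claim}\label{noosc}
For every semialgebraic function \(v\) defined for small \(t>0\), the sign of \(V-v\) is eventually constant.
\end{claim}

\begin{proof}
We may take \(v\) to be \(C^1\). On the part of \(\Omega\) where \(v\) is defined and \(W\ne v(t)\), let
\[\varphi(\delta,t)\equiv\frac{t\,\big(s(\delta,t)-v'(t)\big)}{|W(\delta,t)-v(t)|}.\]
Along an arc in this set, put \(\hat Y(t)=W(\hat\delta(t),t)-v(t)\). By \eqref{arc}, eventually \(\varphi\le t\hat Y'/|\hat Y|\), and the right-hand side has a finite limit by (F2). So \(\varphi\) does not tend to \(+\infty\) along any arc. Applying (F4) with \(g=(\delta,1/\varphi)\) on \(\{\varphi>1\}\), we conclude that \(\varphi\le M\) near the origin for some constant \(M>0\).

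Let \(Y=V-v\). Since \(\delta(t)\to0\), we have \(Y'\le M|Y|/t\) for almost every small \(t\) with \(Y(t)\ne0\). Thus \(t^{-M}Y\) is nonincreasing on any interval where \(Y>0\), and \(t^MY\) is nonincreasing on any interval where \(Y<0\). As \(t\) increases, \(Y\) can therefore rise neither from zero to a positive value nor from a negative value to zero. Its sign is nonincreasing near \(0\), and hence eventually constant.
\end{proof}

Call \(t\mapsto(t,V(t))\) \emph{the curve}. Over a small interval \((0,\varepsilon)\), any semialgebraic subset of the plane is a finite union of graphs of semialgebraic functions and bands between them. Claim \ref{noosc} thus has two consequences. The curve eventually stays inside, or eventually stays outside, any given semialgebraic set. Also, any semialgebraic function defined along the curve has a limit in \([-\infty,\infty]\) along it.

\begin{claim}\label{algebraic}
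The function \(V\) is semialgebraic on some interval \((0,\varepsilon)\).
\end{claim}

\begin{proof}
Suppose not. By Claim \ref{noosc}, the curve then eventually lies in a single open cell of any given cell decomposition of the plane.

\medskip

\noindent\textbf{Step 1. A semialgebraic selection.} For \(t\in(0,\rho)\), \(y\in\R\), and \(r>0\), let
\[\Gamma(t,y,r)\equiv\{\delta\in[0,r]^n:z(\delta,t)\ge0,\ W(\delta,t)=y\}.\]
This set is compact. Where it is nonempty, let \(d(t,y,r)\) be a semialgebraic selection of a maximizer of \(s(\cdot,t)\) over it, and let \(\sigma(t,y,r)\) be the maximum. For each fixed \(r>0\), eventually \(\delta(t)\in\Gamma(t,V(t),r)\), so
\begin{equation}\label{sub}
V'(t)\le\sigma(t,V(t),r)\quad\text{for almost every small }t.
\end{equation}

Take a cell decomposition of \((t,y,r)\)-space such that the domain of \(d\) is a union of cells and, on each open cell in that domain, the following hold. The map \(d\) is \(C^2\). Each \(d_i\) is identically zero or strictly positive. For each positive \(d_i\), with elasticity \(\theta_i\equiv r\,\partial_r\log d_i\), the functions \(\theta_i-\frac12\) and \(\partial_r\theta_i\) have constant sign.

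The curve eventually lies in one open cell of the induced decomposition of the plane. The cells above that cell are separated by finitely many ordered semialgebraic functions, to which we add \(-\infty\) and \(+\infty\). Each has a limit along the curve. Let \(D\) be the open cell between the last function whose limit is nonpositive and the first whose limit is positive. Then there is an \(r_0>0\) such that, for each \(r\in(0,r_0)\), eventually \((t,V(t),r)\in D\). In particular, \(D\) lies in the domain of \(d\).

Let \(I\) be the set of indices \(i\) with \(d_i>0\) on \(D\), and let \(w_i\equiv d_i\,z_i(d,t)\ge0\). Differentiating the identity \(W(d(t,y,r),t)=y\) on \(D\) gives
\begin{equation}\label{ident}
\sum_{i\in I}w_i\,\partial_y\log d_i=1,\qquad\sum_{i\in I}w_i\,\partial_t\log d_i=-\sigma,\qquad\sum_{i\in I}w_i\theta_i=0.
\end{equation}

\medskip

\noindent\textbf{Step 2. Vanishing coordinates carry a fixed share of the weight.} Let \(J\) be the set of \(j\in I\) with \(\theta_j\le\frac12\) on \(D\). For \(i\in I\setminus J\), we have \(\theta_i>\frac12\) on \(D\). Fix \(r=r_0/2\) from now on, and let
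\[U\equiv\{(t,y):(t,y,r/2)\in D\text{ and }(t,y,3r/2)\in D\}.\]
This set is open and semialgebraic, and it eventually contains the curve.

For \(j\in J\) and any \(r'\in(0,r)\), the bound on the elasticity gives, eventually,
\[d_j(t,V(t),r)\le(r/r')^{1/2}\,d_j(t,V(t),r')\le(rr')^{1/2}.\]
As \(r'\) is arbitrary, \(d_j(t,V(t),r)\to0\) for every \(j\in J\).

Next, \(\theta_j(\cdot,\cdot,r)\) is bounded below on \(U\). If it were not, then
\[H(M)\equiv\inf\left\{\frac{d_j(t,y,r/2)}{d_j(t,y,r)}+\frac{d_j(t,y,r)}{d_j(t,y,3r/2)}\ :\ (t,y)\in U,\ \theta_j(t,y,r)\le-M\right\}\]
would be a finite semialgebraic function of \(M>0\). Because \(\theta_j\) is monotone in its last argument, \(\theta_j(t,y,r)\le-M\) implies that \(\theta_j(t,y,\cdot)\le-M\) throughout \([r/2,r]\) or throughout \([r,3r/2]\). Hence \(H(M)\ge(3/2)^M\), contradicting (F2).

We now regard \(d\), \(w\), \(\theta\), and \(\sigma\) as functions on \(U\). Choose a positive integer \(L\) with \(\theta_j\ge-L/4\) on \(U\) for all \(j\in J\). The last identity in \eqref{ident} yields
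\begin{equation}\label{weights}
\sum_{i\in I\setminus J}w_i\ \le\ 2\sum_{i\in I\setminus J}w_i\theta_i\ =\ -2\sum_{j\in J}w_j\theta_j\ \le\ \frac L2\sum_{j\in J}w_j.
\end{equation}
By the first identity in \eqref{ident}, some \(w_i\) is positive at each point of \(U\). So \(\sum_{j\in J}w_j>0\) on \(U\), and in particular \(J\) is nonempty.

\medskip

\noindent\textbf{Step 3. An impossible direction.} Let \(\mathcal G\) consist of the functions \(d_j\) and \(d_jd_i^L\), for \(j\in J\) and \(i\in I\). Each \(g\in\mathcal G\) is positive, semialgebraic, and \(C^1\) on \(U\). Since \(d_i\le r\), each tends to \(0\) along the curve. Write \(g_t\) and \(g_y\) for its partial derivatives.

The function \(g(t,V(t))\) is positive and locally Lipschitz, and it tends to \(0\). Its derivative \(g_t+g_yV'\) is therefore positive on a set of positive measure in every interval \((0,\varepsilon)\). If \(g_y\) is eventually positive along the curve, then \eqref{sub} gives \(g_t+\sigma g_y>0\) at arbitrarily small \(t\), and hence eventually. Otherwise \(g_y\le0\) eventually. So the curve eventually lies in the semialgebraic set
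\[Z\equiv\{(t,y)\in U:\text{for every }g\in\mathcal G,\ g_y\le0\text{ or }g_t+\sigma g_y>0\}.\]

By (F4), there is a semialgebraic function \(v\) with \((t,v(t))\in Z\) and \(g(t,v(t))\to0\) for all \(g\in\mathcal G\). By (F2), we can fix a small \(t\) at which \(g_t+v'(t)g_y>0\) for all \(g\in\mathcal G\). We evaluate everything at the point \((t,v(t))\), and set \(\xi\equiv\min\{v'(t),\sigma\}\). Then
\[g_t+\xi g_y>0\quad\text{for every }g\in\mathcal G.\]
If \(g_y\le0\), this holds because \(\xi\le v'(t)\). If \(g_y>0\), it holds for both possible values of \(\xi\), by the definition of \(Z\).

Let \(\ell_i\equiv(\partial_t+\xi\partial_y)\log d_i\) and \(\ell\equiv\min_{j\in J}\ell_j\). The last display says that \(\ell>0\) and that \(\ell_i>-\ell/L\) for all \(i\in I\). Combining \eqref{ident} and \eqref{weights},
\[\xi-\sigma=\sum_{i\in I}w_i\ell_i\ \ge\ \ell\sum_{j\in J}w_j-\frac{\ell}{L}\sum_{i\in I\setminus J}w_i\ \ge\ \frac{\ell}{2}\sum_{j\in J}w_j\ >\ 0.\]
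This contradicts \(\xi\le\sigma\).
\end{proof}

To finish, shrink \(\varepsilon\) so that \(V\) is semialgebraic and \(C^1\) on \((0,\varepsilon)\), and consider the semialgebraic set
\[B\equiv\{(\delta,t)\in\Omega:t<\varepsilon,\ W(\delta,t)=V(t),\ s(\delta,t)=V'(t),\ z(\delta,t)\cdot\delta>0\}.\]
If \(B\) accumulated at the origin, (F4) would give an arc in \(B\). Along it, \eqref{arc} would read \(V'>V'\). So \(B\) misses a neighborhood of the origin, and \(z(\delta(t),t)\cdot\delta(t)=0\) for almost every small \(t\). Every term of this sum is nonnegative, so every term vanishes.
\end{proof}

\subsection{Lemma \ref{paths} Proof}\label{pathsproof}

\begin{proof}
We induct on \(k=\dim K\). If \(K\) is finite, the statement is vacuous for small \(\varepsilon\), so let \(k\ge1\). Let \(M\) be the set of points near which \(K\) is a \(k\)-dimensional \(C^1\) submanifold. It is semialgebraic and open in \(K\), and \(\dim(K\setminus M)<k\). For \(y\in M\), consider the tangent space in logarithmic coordinates,
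\[T_y\equiv\{(h_1/y_1,\dots,h_m/y_m):h\text{ is tangent to }M\text{ at }y\}.\]
For a \(k\)-dimensional subspace \(T\), let \(\mu(T)\equiv\max\{\min_ih_i:h\in T,\ \|h\|=1\}\).

Along a semialgebraic curve \(y(\tau)\) in \(M\) that tends to the origin, the vector \((\tau y_i'/y_i)_i\) lies in \(T_{y(\tau)}\). By (F2), it converges to a strictly positive vector, so \(\mu(T_{y(\tau)})\) eventually exceeds a positive constant. By (F4), there are therefore \(\varepsilon_0,\mu_0>0\) such that \(\mu(T_y)\ge\mu_0\) on \(M\cap(0,\varepsilon_0)^m\).

If \(\mu(T)>0\), there is a \((k-1)\times m\) matrix \(\Lambda\) such that \(T\cap\ker\Lambda\) is a line spanned by a strictly positive vector. This property is open in \((T,\Lambda)\), so we may take \(\Lambda\) to be rational and then, by scaling, integer. The set \(\{T:\mu(T)\ge\mu_0\}\) is compact in the Grassmannian. Hence there are finitely many integer matrices \(\Lambda_j\) and a constant \(\lambda>1\) such that the sets
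\[M_j\equiv\{y\in M:T_y\cap\ker\Lambda_j\text{ is a line spanned by a vector in }(1,\lambda)^m\}\]
cover \(M\cap(0,\varepsilon_0)^m\). Each \(M_j\) is semialgebraic and open in \(K\). Taking closures in \((0,\infty)^m\), let
\[K'\equiv(K\setminus M)\cup\bigcup_j(\operatorname{cl}M_j\setminus M_j).\]
This is a relatively closed semialgebraic subset of \(K\) of dimension less than \(k\). Let \(\varepsilon\le\varepsilon_0\) work for \(K'\).

Take \(y\in K\cap(0,\varepsilon)^m\). If \(y\in K'\), we are done. Otherwise \(y\in M_j\) for some \(j\). Consider the \(k-1\) monomials whose exponent vectors are the rows of \(\Lambda_j\). They define a semialgebraic submersion on \(M_j\). The connected component of its level set through \(y\) is a semialgebraic \(C^1\) curve that is closed in \(M_j\). This curve is parametrized by its first coordinate over an open interval, and along it
\[1/\lambda<d\log y_i/d\log y_1<\lambda\quad\text{for all }i.\]

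Follow the curve downward from \(y\) to the lower end \(a\) of the parameter interval. If \(a=0\), all coordinates tend to \(0\) and we have the required path. If \(a>0\), the curve converges to a point of \((0,\varepsilon)^m\). That point lies in \(\operatorname{cl}M_j\). It does not lie in \(M_j\), because the curve is closed in \(M_j\) and its parameter interval is open. So the point lies in \(K'\), and we join it to the origin by the induction hypothesis.
\end{proof}

\subsection{Proposition \ref{ring} Proof}\label{ringproof}

\begin{proof}
Take an equilibrium with payoffs \(u\). Let \(X_1,\dots,X_4\) be the players' effort distribution functions multiplied by \(3,3,2,2\), respectively. If no neighbor has an atom at \(e\), player \(i\)'s payoff from effort \(e\) is \(u_i-z_i(e)\), where
\[z_i(e)\equiv u_i+e-X_{i+1}(e)-2X_{i-1}(e).\]

\noindent\textbf{Step 1. Atoms and supports.} Efforts above \(8\) are strictly dominated. If a player had an atom at \(e>0\), her neighbors would avoid some interval \((e-\varepsilon,e]\), and she would gain by lowering her effort. Two neighbors cannot both have atoms at \(0\), since either would gain by raising her effort slightly. So all atoms are at \(0\), and either the odd or the even players have none. Each \(z_i\) is therefore continuous and nonnegative on \([0,9]\), and it vanishes on player \(i\)'s support.

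Let \(\bar e>0\) be the highest effort in any support. Both \(X_1+X_3\) and \(X_2+X_4\) are strictly increasing on \([0,\bar e]\). If one were constant on an interval, the other two players' payoffs would be strictly decreasing there, so nobody would use its interior. A player whose support contains the upper end of the maximal such gap would then gain by lowering her effort.

It follows that \(\min\{z_1,z_3\}=\min\{z_2,z_4\}=0\) on \([0,\bar e]\). With \(\zeta\equiv z_1-z_3\) and \(\eta\equiv z_2-z_4\), we have on this interval
\begin{equation}\label{ringeq}
\begin{aligned}
\zeta&=u_1-u_3+X_2-X_4,&\qquad|\zeta|&=u_1+u_3+2e-3(X_2+X_4),\\
\eta&=u_2-u_4+X_3-X_1,&|\eta|&=u_2+u_4+2e-3(X_1+X_3).
\end{aligned}
\end{equation}

\noindent\textbf{Step 2. Rotation.} Where \(\eta\ne0\), only one even player is active, so \(\zeta\) is strictly monotone. Likewise, \(\eta\) is strictly monotone where \(\zeta\ne0\). Away from the origin, the path \((\zeta,\eta)\) therefore crosses the axes at isolated efforts. In each open quadrant, the two active players' indifference conditions determine the motion:
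\begin{center}
\begin{tabular}{c|c|c}
Signs of \((\zeta,\eta)\) & Nonzero rates & \((\zeta',\eta')\)\\ \hline
\((-,+)\) & \(X_1'=1,\ X_4'=1/2\) & \((-1/2,\,-1)\)\\
\((-,-)\) & \(X_2'=1,\ X_1'=1/2\) & \((1,\,-1/2)\)\\
\((+,-)\) & \(X_3'=1,\ X_2'=1/2\) & \((1/2,\,1)\)\\
\((+,+)\) & \(X_4'=1,\ X_3'=1/2\) & \((-1,\,1/2)\)
\end{tabular}
\end{center}
The path visits these quadrants cyclically in the order listed. The quantity \(R\equiv|\zeta|+|\eta|\) falls at rate \(1/2\) while it is positive, and so it stays at \(0\) once it gets there. Each full passage through a quadrant halves \(R\).

\medskip

\noindent\textbf{Step 3. The path reaches the origin.} Let \(\Delta\) denote the change from \(e=0\) to \(e=\bar e\), and let \(\alpha\equiv\sum_iX_i(0)\). Recall that \(X(\bar e)=(3,3,2,2)\) and that one side has no atoms. Thus one of \(|\Delta\zeta|\) and \(|\Delta\eta|\) equals \(1\), and the other is at most \(1+\alpha\). Also, \(\Delta(X_1+X_3)\) and \(\Delta(X_2+X_4)\) differ by \(\alpha\).

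The right-hand equations in \eqref{ringeq} now give \(3\alpha\le|\Delta\zeta|+|\Delta\eta|\le2+\alpha\), so \(\alpha\le1\). Applied to the side without atoms, they give \(15\le2\bar e+1\), so \(\bar e\ge7\). If \(R(\bar e)>0\), then
\[\bar e/2=R(0)-R(\bar e)\le|\Delta\zeta|+|\Delta\eta|\le3,\]
a contradiction. Hence \(R(\bar e)=0\).

\medskip

\noindent\textbf{Step 4. The equilibrium.} All slacks vanish at \(\bar e\), so \(u=(7,8,8,7)-\bar e\,(1,1,1,1)\). The two players whose neighbors have no atoms satisfy \(z_i(0)=u_i\), and the smaller of these two numbers is \(0\). Thus \(\bar e=7\) and \(u=(0,1,1,0)\). The inequalities \(z_1(0)\ge0\) and \(z_4(0)\ge0\) then rule out all atoms.

The path therefore starts at \((\zeta,\eta)=(-1,1)\), and Step 2 determines \(X\) until the path reaches the origin at \(e=4\). It crosses an axis at each effort \(4-3\cdot2^{-j}\), \(j\ge0\). On \([4,7]\), the equations \eqref{ringeq} with \(\zeta=\eta=0\) give \(X(4)=(2,2,1,1)\) and \(X_i'=1/3\) for all \(i\). This proves uniqueness.

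Conversely, these functions are continuous and nondecreasing, and they run from \(0\) to \((3,3,2,2)\) on \([0,7]\). They make every \(z_i\) nonnegative on \([0,9]\) and zero wherever \(X_i\) increases, so they form an equilibrium. Each player is active in two quadrants and inactive in the other two, and the path visits every quadrant infinitely often. Every support thus has infinitely many components.
\end{proof}

\end{document}
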